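\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C} \def\Q{\mathbb Q} \def\R{\mathbb R} \def\Z{\mathbb Z} \def\F{\mathbb F}
\newcommand{\Sym}{\mathfrak S}

\begin{document}
\title[Orders on the anti-invariant lattice]{On the orders of automorphisms of Enriques surfaces on the anti-invariant lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lift of an automorphism of a complex Enriques surface to the $K3$ cover acts with finite order on the anti-invariant lattice of the covering involution. We prove that the orders which occur are exactly the divisors of $42$, $30$, $24$, $20$ and $18$. This answers a question of Matsumoto, Ohashi and Rams. We also determine the possible eigenvalues, and show that the image of the group of all lifts has at most $4\cdot 9!$ elements. This bound is sharp.
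\end{abstract}
\maketitle

\section{Introduction}

An automorphism of an Enriques surface may have infinite order and positive entropy, but its action on the numerical lattice modulo $2$ is governed by an isometry of finite order. Oguiso \cite{Og} used this to restrict the dynamical degrees of such automorphisms. The idea was developed in \cite{MOR,BRS}, and the minimal positive entropy was determined in \cite{OY}. In this note we find all possible orders of the isometry in question.

Let $S$ be an Enriques surface with $K3$ cover $\tilde S$ and covering involution $\varepsilon$, and put
\[N=(H^2(\tilde S,\Z)^\varepsilon)^\perp\simeq U\oplus U(2)\oplus E_8(2).\]
For $f\in\mathrm{Aut}(S)$ and either of its two lifts $\tilde f$, we write $f_N=\tilde f^*|_N$. Changing the lift replaces $f_N$ by $-f_N$.

Matsumoto, Ohashi and Rams proved that the order of $f_N$ divides one of $120$, $90$, $84$, $72$, $56$, $48$, and asked for the exact list \cite[Theorem~1.1, Example~2.6]{MOR}. With the help of a computer, Brandhorst, Rams and Shimada \cite[Theorem~1.2]{BRS} showed that it divides one of $120,84,56,48,36$. They also realized the orders $1,\dots,10,12,14,15,20$, and hence $18$ and $30$. This left the twelve values
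\[16,\ 21,\ 24,\ 28,\ 36,\ 40,\ 42,\ 48,\ 56,\ 60,\ 84,\ 120\]
undecided. We realize three of them and exclude the other nine.

\begin{theorem}\label{th1}
A positive integer is the order of $f_N$, for some lift of an automorphism of some Enriques surface, if and only if it divides one of
\[42,\ 30,\ 24,\ 20,\ 18.\]
Thus there are exactly $19$ orders:
\[1,\dots,10,\ 12,\ 14,\ 15,\ 18,\ 20,\ 21,\ 24,\ 30,\ 42.\]
\end{theorem}

The proof gives the following more precise statement.

\begin{theorem}\label{th2}
Let $d$ be the order of the action of $\tilde f$ on $H^{2,0}(\tilde S)$. The pairs $(d,\mathrm{ord}(f_N))$ which occur are exactly the following.
\begin{center}\begin{tabular}{c|l}
$d$ & $\mathrm{ord}(f_N)$\\ \hline
$1$ & $1,\dots,10,12,14,15,18,20,21,30,42$\\
$2$ & $2,4,6,8,10,12,14,18,20,30,42$\\
$4$ & $4,8,12,20,24$\\
$8$ & $8,24$
\end{tabular}\end{center}
\end{theorem}

We also obtain the optimal form of \cite[Lemma~2.5]{MOR}.

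\begin{corollary}\label{cor}
The cyclotomic polynomial $\Phi_m$ divides the characteristic polynomial of some $f_N$ if and only if $m\in\{1,\dots,10,12,14,18,20,24\}$.
\end{corollary}

For a fixed surface $S$, the isometries $f_N$ form a finite group $G_S\subset O(N)$. Our method bounds the whole of this group.

\begin{theorem}\label{th3}
Every Enriques surface satisfies $|G_S|\le 4\cdot 9!=1451520$. Equality holds if and only if the root system in Nikulin's root invariant of $S$ is $A_8+A_1$. Such surfaces exist, and for them $G_S\simeq\Sym_9\times(\Z/2)^2$.
\end{theorem}

The arguments of \cite{MOR,BRS} start from a characteristic polynomial. We start from the root system $R$ of Nikulin \cite{Ni}, which also underlies the work \cite{BS,BG} on automorphism groups and rational curves. Symplectic lifts act through the Weyl group $W(R)$, and the problem is to decide which elements of $W(R)$ are compatible with the ample cone. We obtain obstructions by counting mirrors modulo $2$ and by comparison with Kond\=o's surfaces with finite automorphism group. The examples come from translations at a cusp of the positive cone. No computer calculation is needed, and we do not use the bounds of \cite{MOR,BRS}. We do not attempt to list all characteristic polynomials of $f_N$.

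\noindent
{\bf Convention:} The ground field is $\C$. A root is a vector of square $-2$, and root lattices are negative definite. We write $I_{a,b}$ for the lattice $\langle1\rangle^a\oplus\langle-1\rangle^b$.

\section{The root system and the ample cone}

Put $\Lambda=\mathrm{Num}(S)\simeq U\oplus E_8$. Let $\mathcal P\subset\Lambda\otimes\R$ be the positive cone and $O^+(\Lambda)$ its stabilizer. The space $V=\Lambda/2\Lambda$ carries the nondegenerate quadratic form $q(\bar x)=x^2/2 \bmod 2$ of plus type. A vector is \emph{singular} if $q$ vanishes on it. We use the following known facts.
\begin{itemize}
\item[(F1)] The reduction $O^+(\Lambda)\to O(V)$ is surjective \cite{BP}. By Witt's theorem, every isometry between subspaces of $V$ is therefore induced by $O^+(\Lambda)$.
\item[(F2)] Its kernel $O^+(\Lambda)(2)$ is generated by the involutions $\sigma_U=1_U\oplus-1_{U^\perp}$, where $U\subset\Lambda$ runs over the hyperbolic planes (Coble; see \cite{A2} and \cite[Proposition~3.1]{BMS}).
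\item[(F3)] The lattice $\Lambda$ has a basis of roots with diagram $T_{2,3,7}$. This has the subdiagrams $D_9$, $A_8+A_1$ and $A_6+A_2+A_1$.
\item[(F4)] For $Q=U,2A_2,E_6,E_8$, reduction is a bijection from pairs of opposite roots to nonsingular vectors of $Q/2Q$. For an even lattice $Q$ of odd determinant, $Q/2Q$ is of plus type if and only if $\det Q\equiv\pm1\bmod 8$.
\end{itemize}

Following Allcock \cite{A1}, we replace $N$ by a unimodular lattice. The lattice $L_0=N^*(2)\simeq U(2)\oplus U\oplus E_8$ has a unique odd unimodular overlattice
\[L\simeq I_{1,1}\oplus U\oplus E_8\simeq I_{2,10},\]
and $L_0$ is the even sublattice of $L$. Hence $O(N)=O(L)$. From now on we use the form of $L$. The subgroup $N\subset L$ consists of $2L$ and the characteristic vectors. The latter have square divisible by $8$, so the roots for the original form on $N$ are the vectors $2y$ with $y\in L$ and $y^2=-1$. The gluing of $N$ with $\Lambda(2)$ identifies $L_0/N$ with $V$, so that $q(\bar y)=y^2/2$ and
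\begin{equation}\label{glue}
H^2(\tilde S,\Z)=\{(x,y)\in\Lambda\oplus L_0:\bar x=\bar y\},\qquad (x,y)^2=\tfrac12(x^2+y^2).
\end{equation}

Let $\omega\in L\otimes\C$ satisfy $\omega^2=0$ and $\omega\cdot\bar\omega>0$. By the theorem of Horikawa and Namikawa \cite{Na}, $\omega$ is the period of an Enriques surface if and only if the negative definite lattice $K=L\cap\omega^\perp$ has no vector of square $-1$. Let $\omega$ be the period of $S$. The set $R$ of roots of $K$ is the root system of Nikulin's root invariant. Write $W=W(R)$, let $\Gamma\subset O(L)$ be the finite group stabilizing $\C\omega$, and define $\chi:\Gamma\to\C^*$ by $g\omega=\chi(g)\omega$. Then $-1\in G_S\subset\Gamma$, and $d$ is the order of $\chi(f_N)$.

Part (a) of the next lemma is a direct consequence of a theorem of Borcherds; for automorphisms of finite order see \cite{Oh}. The proof of (b) is modelled on Kond\=o's use of Niemeier lattices \cite{Ko2}.

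\begin{lemma}\label{gamma}
{\rm (a)} We have $\chi^8=1$.

\noindent
{\rm (b)} The kernel of $\chi$ is $W$.
\end{lemma}
\begin{proof}
(a) Borcherds \cite{Bo} constructed a holomorphic function $\Psi$ on the affine cone over a component of the period domain with the following properties (see also \cite{KMY}). It is homogeneous of degree $-4$, it satisfies $\Psi\circ g=\pm\Psi$ for all $g\in O(N)$ preserving the component, and it does not vanish at periods of Enriques surfaces. Evaluating at $g\omega$ gives $\chi(g)^4=\pm1$.

(b) Clearly $W\subset\ker\chi$. Let $\chi(g)=1$ and put $T=K^\perp\subset L$. For $x\in T$ we have $gx-x\in T\cap K=0$. Thus $g$ is trivial on $T$, and hence on $K^*/K$.

Let $k$ be the rank of $K$. The lattice $T\oplus I_{2,0}$ has signature $(4,10-k)$. Real forms of signatures $(4,10-k)$ and $(0,14-k)$ have the same discriminant and Hasse invariant. By the existence theorem for quadratic forms with given local invariants, there is a negative definite lattice $T'$ isometric to $T\oplus I_{2,0}$ over every $\Z_p$. It has the same discriminant bilinear form as $T$. Hence $K$ and $T'$ are mutual orthogonal complements in a negative definite unimodular lattice $L'$ of rank $14$, and $g|_K\oplus1_{T'}$ extends to $g'\in O(L')$. By Kneser's classification \cite{Kn}, $L'$ is one of
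\[I_{0,14},\qquad E_8\oplus I_{0,6},\qquad D_{12}^+\oplus I_{0,2},\qquad (E_7\oplus E_7)^+.\]
The reflections in vectors of square $-1$ and $-2$ generate $O(L')$ in the first three cases. In the last case they generate the subgroup preserving both copies of $E_7$.

Suppose that $g'$ lies in this reflection group. Since it fixes $T'$ pointwise, it is a product of such reflections fixing $T'$ \cite[Theorem~1.12]{Hu}. Their vectors lie in $K$, so they are roots, and $g\in W$.

Otherwise $g'(x,y)=(by,ax)$ with $a,b\in O(E_7)$. Every fixed vector satisfies $y=ax$, so $K$ contains the primitive sublattice $\{(x,-ax):x\in E_7^*\}\simeq E_7^*(2)$. This has discriminant group $(\Z/2)^6$, whereas its orthogonal complement in the unimodular lattice $L$ has rank $5$. This is impossible.
\end{proof}

We next reduce root systems modulo $2$. We identify $A_{m-1}/2A_{m-1}$ with the space of even subsets $J\subset\{1,\dots,m\}$, where $q(J)=|J|/2$. Its radical is zero for odd $m$, and is spanned by $z=\{1,\dots,m\}$ for even $m$. For $D_n$, with roots $\pm e_i\pm e_j$, the radical is spanned by the singular class $z$ of $2e_1$ and, if $n$ is even, by the class $s$ of $\sum e_i$. Here $q(s)=q(s+z)=n/2$. For $E_6,E_7,E_8$ the radical has no nonzero singular vector.

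For a root subsystem $R_1\subset R$, we write $\bar R_1$ for its image in $V$, and $R_1^\perp$ for the set of roots of $R$ orthogonal to it.

\begin{lemma}\label{mod2}
{\rm (a)} The map $R/{\pm1}\to V$ is injective.

\noindent
{\rm (b)} Let $R_1\subset R$ be irreducible, with root lattice $Q_1$. The kernel of $Q_1/2Q_1\to V$ is zero, except that it may be $\langle z\rangle$ for $A_7$, and $\langle s\rangle$ or $\langle s+z\rangle$ for $D_8$. The types $A_{10}$ and $D_{10}$ do not occur.

\noindent
{\rm (c)} If $R_1$ is $A_4$, $A_6$ or $A_8$, then $R_1^\perp$ is isomorphic to a subsystem of $E_6$, $2A_2$ or $A_1$, respectively.
\end{lemma}
\begin{proof}
(a) Suppose $\bar\alpha=\bar\beta$ and $\alpha\ne\pm\beta$. Then $\alpha\cdot\beta$ is even, hence zero. So $\alpha-\beta\in N$ has square $-4$, and is twice a $(-1)$-vector of $K$.

(b) The kernel consists of singular vectors of the radical. By (a) it contains no sum of two orthogonal roots. This excludes $z$ for $A_3$ and $D_n$, and also $s,s+z$ for $D_4$. For $A_{10}$ and $D_{10}$ the map would be an isometry onto $V$, but the first space is of minus type and the second is degenerate.

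(c) By (F4), the orthogonal complement of $\bar R_1$ is $Q/2Q$ with $Q=E_6$, $2A_2$ or $U$. The simple roots of $R_1^\perp$ thus give pairwise nonproportional roots of $Q$ with the same products modulo $2$. Since a Dynkin diagram is a forest, signs can be chosen so that the products agree exactly.
\end{proof}

Let $F$ be a set of nonsingular vectors of $V$. An \emph{$F$-mirror} is a hyperplane $r^\perp$, where $r\in\Lambda$ is a root with $\bar r\in F$. These mirrors are locally finite in $\mathcal P$ and cut it into \emph{$F$-chambers}. For $F=\bar R_1$ we speak of $R_1$-mirrors and $R_1$-chambers. The group generated by the reflections in $R_1$-mirrors is transitive on $R_1$-chambers. Its image in $O(V)$ equals that of $W(R_1)$, since every nonsingular vector is the class of a root by (F1). For an $R$-chamber $C$ put
\[G(C)=\{g\in\Gamma:\ \bar g=\bar h\text{ for some }h\in O^+(\Lambda)\text{ with }hC=C\}.\]
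The following form of the Torelli theorem goes back to \cite{Ni,Na}.

\begin{lemma}\label{torelli}
The ample cone $\mathcal A$ of $S$ is an $R$-chamber, and $G_S=G(\mathcal A)$. Every $G(C)$ is conjugate to $G_S$ under $W$, and $\Gamma=W G_S$.
\end{lemma}
\begin{proof}
Let $(x,y)$ be an algebraic root of \eqref{glue}, so that $y\in K$ and $x^2+y^2=-4$. The case $x=0$ is excluded by the condition on $K$, and $y=0$ would give $8\mid x^2$. Hence the hyperplane of this root meets $\mathcal P$ exactly when $x^2=y^2=-2$. This proves the first claim.

The Hodge isometries of \eqref{glue} commuting with $\varepsilon$ are the pairs $(h,g)\in O(\Lambda)\times\Gamma$ with $\bar h=\bar g$. By the Torelli theorem for $\tilde S$, such a pair comes from a lift exactly when $h\mathcal A=\mathcal A$. The remaining claims follow from (F1) and transitivity on chambers.
\end{proof}

We put $H=G_S\cap W$. By Lemma~\ref{gamma}, this is the group of all $f_N$ with $d=1$.

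\section{Constraints on the order}

For a subsystem $R_1\subset R$, let $H(R_1)$ be the projection of $H\cap(W(R_1)\times W(R_1^\perp))$ to $W(R_1)$. Thus for each $w_1\in H(R_1)$ there are $w_2\in W(R_1^\perp)$ and $h\in O^+(\Lambda)$ with
\begin{equation}\label{hw}
\bar h=\bar w_1\bar w_2,\qquad h\mathcal A=\mathcal A.
\end{equation}
We give three obstructions which make $H(R_1)$ smaller than $W(R_1)$.

The first uses Kond\=o's Enriques surfaces with finite automorphism group \cite{Ko}. Four of his types have the following root systems and groups.
\begin{center}\begin{tabular}{c|c|c|c|c}
type & I & V & VI & VII\\ \hline
root system & $E_8+A_1$ & $E_7+A_2+A_1$ & $E_6+A_4$ & $A_9+A_1$\\
$\mathrm{Aut}$ & dihedral of order $8$ & $\Sym_4\times\Z/2$ & $\Sym_5$ & $\Sym_5$
\end{tabular}\end{center}
For $K=E_6$, the group $\Sym_5$ in the next lemma was found by computer in \cite[\S4]{BRS}.

\begin{lemma}\label{kondo}
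If $R_1$ is $E_8$, $E_7$, $E_6$ or $A_9$, then $H(R_1)$ is a subquotient of the group of type {\rm I, V, VI} or {\rm VII}, respectively.
\end{lemma}
\begin{proof}
Let $S'$ be a surface of that type, with root system $R'=R_1'+R_2'$ and $R_1'\simeq R_1$. By Lemma~\ref{mod2}(b) and (F1), we can identify $\mathrm{Num}(S')$ with $\Lambda$, respecting positive cones, so that corresponding roots of $R_1'$ and $R_1$ have the same class in $V$. The number of nonsingular vectors orthogonal to $\bar R_1$ is $1$, $4$, $10$ or $1$, respectively. So these vectors are exactly the elements of $\bar R_2'$. In \eqref{hw}, $\bar w_2$ therefore lies in the image of $W(R_2')$.

Let $C_1$ be the $R_1$-chamber containing $\mathcal A$, and fix an $R'$-chamber $C\subset C_1$. Then $hC$ is another $R'$-chamber in the convex set $C_1$. A general segment from $hC$ to $C$ crosses only $R_2'$-mirrors, so a product of reflections in such mirrors takes $hC$ to $C$. Hence $w_1$ is the first component of an element of the group $G(C)\cap W(R')$ formed for $S'$. By Lemma~\ref{torelli}, this group is a quotient of the group of symplectic lifts for $S'$, which embeds in $\mathrm{Aut}(S')$.
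\end{proof}

For the other obstructions, let $F$ be a set of nonsingular vectors. For general $x,y\in\mathcal P$, let $n_F(x,y)\in\Z/2$ be the number of $F$-mirrors separating them. Then $n_F(x,y)+n_F(y,y')=n_F(x,y')$. It follows that
\[\psi_F(h)=n_F(x,hx)\]
is independent of $x$ and is a homomorphism on the stabilizer of $F$ in $O^+(\Lambda)$. On a reflection in this stabilizer, it equals $1$ exactly when the mirror is an $F$-mirror. Moreover,
\[\psi_F(\sigma_U)=|F\cap\bar U^\perp| \bmod 2.\]
Indeed, take $x$ near a point of $\mathcal P\cap(U\otimes\R)$ on an irrational ray. Then $x$ and $\sigma_Ux$ are separated precisely by the mirrors of the roots of $U^\perp\simeq E_8$, and (F4) applies.

We call $F$ \emph{even} if $|F\cap\bar U^\perp|$ is even for every $U$. By (F2), $\psi_F$ then vanishes on $O^+(\Lambda)(2)$.

\begin{lemma}\label{sign}
{\rm (a)} If $\bar R_1$ is even, then every element of $H(R_1)$ has determinant $1$.

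\noindent
{\rm (b)} If $R_1$ is a component of $R$ of type $A_1$, then $H(R_1)=W(R_1)$.

\noindent
{\rm (c)} The set $\bar R_1$ is even if $R_1=2A_5$, or if $R_1=A_7$ and $z$ maps to zero in $V$.
\end{lemma}
\begin{proof}
Put $F=\bar R_1$.

(a) Write $w_1,w_2$ in \eqref{hw} as products of reflections, and lift their reductions to reflections of $\Lambda$. The product of the lifts differs from $h$ by an element of $O^+(\Lambda)(2)$. Hence $\det w_1=(-1)^{\psi_F(h)}$, and $\psi_F(h)=0$ because $h\mathcal A=\mathcal A$.

(b) By (F1) there is a $U$ with $F\subset\bar U^\perp$, so that $\psi_F(\sigma_U)=1$. Choose a product $u$ of reflections in $R$-mirrors with $u\sigma_U\mathcal A=\mathcal A$. Then $\psi_F(u)=1$. The corresponding product in $W$ lies in $H$ and involves the reflection of $R_1$ an odd number of times.

(c) Consider a subsystem $A_{m-1}$ with $m$ even. Pairing with a basis of $\bar U$ gives a linear map from even subsets to $\F_2^2$. It is obtained by summing a colouring $\{1,\dots,m\}\to\F_2^2$. The root classes orthogonal to $\bar U$ are the pairs of one colour. Since $\binom a2\equiv\lfloor a/2\rfloor\bmod 2$, their number is congruent to $(m-o)/2$, where $o$ colours are used an odd number of times. We have $o\in\{0,4\}$ if $z\perp\bar U$, and $o=2$ otherwise. This settles $A_7$.

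For $2A_5$, the reduction of the root lattice is degenerate of dimension $10$, so it does not inject into $V$. The only nonzero singular vector of its radical is the sum of the two vectors $z$. These therefore have the same image, and the two components contribute equally modulo $2$.
\end{proof}

\begin{lemma}\label{dihedral}
If $R_1=D_n$ with $n\ge4$, then the image of $H(R_1)$ under $W(D_n)\to\Sym_n$ lies in the dihedral group of some cyclic ordering of $\{1,\dots,n\}$.
\end{lemma}
\begin{proof}
There is an isometric embedding $\iota$ of the lattice $D_n$ in $\Lambda$ with $\overline{\iota\alpha}=\bar\alpha$. Indeed, by Lemma~\ref{mod2}(b), either a subdiagram from (F3) or an inclusion $D_8\subset E_8$ has the correct kernel modulo $2$, and we apply (F1).

Choose $p\in\mathcal P$ orthogonal to $\iota(R_1)$. Two roots in the definite space $p^\perp$ which are congruent modulo $2\Lambda$ agree up to sign. So the only $R_1$-mirrors meeting a small $W(\iota R_1)$-invariant ball $B$ around $p$ are those of $\iota(R_1)$. On $B$ put $t_i(x)=(x\cdot\iota e_i)^2$.

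Let $F_{ij}$ consist of the two classes of $e_i\pm e_j$. On the complement of the $R_1$-mirrors, define a locally constant function $\delta_{ij}$ with values $\pm1$ as follows: it is the sign of $t_i-t_j$ on $B$, and it changes sign exactly across the $F_{ij}$-mirrors. For distinct $i,j,k,l$ put
\[\kappa_{i,j,k,l}=\delta_{ij}\delta_{jk}\delta_{kl}\delta_{li}.\]
This function changes sign exactly across the $F$-mirrors, where $F=F_{ij}\cup F_{jk}\cup F_{kl}\cup F_{li}$. The classes of $e_i-e_j$, $e_j-e_k$, $e_k-e_l$, $e_l-e_i$ form an affine plane, and $F$ is the disjoint union of this plane and its translate by $z$. Thus $F$ is an affine space of dimension $3$. It meets any subspace of codimension $2$ in an even number of points, so it is even.

Let $h\in O^+(\Lambda)$ satisfy $\bar h=\bar w_1\bar w_2$ with $w_1\in W(R_1)$ and $w_2\in W(R_1^\perp)$, and let $\pi\in\Sym_n$ be the image of $w_1$. We claim that
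\begin{equation}\label{equiv}
\kappa_{\pi i,\pi j,\pi k,\pi l}(hx)=\kappa_{i,j,k,l}(x).
\end{equation}
For the element of $W(\iota R_1)$ corresponding to $w_1$, the two sides agree on $B$ and change sign across the same mirrors. For elements of $O^+(\Lambda)(2)$ and for reflections in $R_1^\perp$-mirrors, the formula holds with $\pi=1$, because $\psi_F$ vanishes on them. Our $h$ is a product of such elements, so the claim follows.

For $x\in B$, we have $\kappa_{i,j,k,l}(x)=-1$ exactly when $\{t_i,t_k\}$ separates $\{t_j,t_l\}$ on the circle $\R\cup\{\infty\}$. Two of the $n$ points are neighbours if and only if they separate no pair. Hence the stabilizer in $\Sym_n$ of the family $\kappa(x)=(\kappa_{i,j,k,l}(x))$ is the dihedral group of a cyclic ordering. By \eqref{equiv} and transitivity on $R_1$-chambers, the same holds in every $R_1$-chamber. Finally, $\kappa$ is constant on $\mathcal A$, and by \eqref{hw} and \eqref{equiv} the image of $H(R_1)$ fixes its value there.
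\end{proof}

For $w\in H$, let $R_w$ be the set of roots of $R$ orthogonal to the fixed space of $w$. By \cite[Theorem~1.12]{Hu} we have $w\in W(R_w)$, so $R_w$ spans the orthogonal complement of that space. Let $R_i$ be the components of $R_w$, and write $w=\prod w_i$. Then $w_i\in H(R_i)$, and $w_i$ fixes no nonzero vector in the span of $R_i$.

\begin{lemma}\label{blocks}
Each pair $(R_i,w_i)$ is of one of the following kinds:
\begin{itemize}
\item $R_i=A_{m-1}$ with $m\le9$, and $w_i$ is an $m$-cycle;
\item $R_i=D_8$, and $w_i$ has characteristic polynomial $\Phi_8^2$;
\item $R_i$ is of type $D$ or $E$, and $w_i$ has order $2$, $3$, $4$ or $6$.
\end{itemize}
\end{lemma}
\begin{proof}
In type $A_{m-1}$, the element $w_i$ must be an $m$-cycle. Lemma~\ref{mod2}(b) excludes $m=11$, and Lemma~\ref{kondo} excludes $m=10$. In type $E$ we apply Lemma~\ref{kondo}, noting that an element of order $5$ has fixed vectors in rank $6$.

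In type $D_n$ we have $n\le9$. All cycles of the signed permutation $w_i$ are negative, and their number is even. By Lemma~\ref{dihedral}, either all their lengths are at most $2$, or they have a common length $l$. In the latter case $l\le4$, and $l=4$ forces $n=8$. A negative cycle of length $l$ has characteristic polynomial $x^l+1$.
\end{proof}

\begin{proposition}\label{sympl}
The order of $w\in H$ divides one of $8,12,18,20,30,42$.
\end{proposition}
\begin{proof}
If some $w_i$ has order $9$ or $7$, then $R_i$ is $A_8$ or $A_6$. By Lemma~\ref{mod2}(c), the order of $w$ divides $18$ or $42$.

Suppose that some $w_i$ has order $8$. Then $R_i$ is $A_7$ or $D_8$. It contains $A_6$, so the other components are $A_1$ or $A_2$. Assume that an $A_2$ occurs. The orthogonal complement of the image of $A_6+A_2$ in $V$ is an anisotropic plane, so the singular radical vector $z$ of $R_i$ maps to zero. For $D_8$ this contradicts Lemma~\ref{mod2}(b). For $A_7$ it contradicts Lemma~\ref{sign}, since an $8$-cycle is odd. Hence $w$ has order $8$.

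In the remaining case all $w_i$ have order at most $6$, so the order of $w$ divides $60$. If it were $60$, three distinct components would carry elements of order $5$, of order $4$, and of order $3$ or $6$. Then $R$ would contain $A_4+A_3+A_2$, and $E_6$ would contain $A_3+A_2$ by Lemma~\ref{mod2}(c). But the roots of $E_6$ orthogonal to an $A_2$ form $2A_2$.
\end{proof}

\begin{proposition}\label{nonsympl}
Let $g\in G_S$, and suppose that $\chi(g)$ has order $d\in\{4,8\}$. Then the order of $g$ divides $20$ or $24$.
\end{proposition}
\begin{proof}
Let $p_g$ be the characteristic polynomial of $g$, and put $w=-g^{d/2}\in H$. By Proposition~\ref{sympl}, the only odd prime powers that can divide the order of $g$ are $3,5,7,9$.

Suppose that $m\in\{5,7,9\}$ divides this order. By Lemma~\ref{blocks}, $w$ has an eigenvalue of order $m$, so $\Phi_{dm}\Phi_d$ divides $p_g$. Comparing degrees gives $d=4$ and $m=5$. Thus $p_g$ is $\Phi_{20}\Phi_4$ times a quadratic factor. If that factor were $\Phi_3$ or $\Phi_6$, then $w$ would have characteristic polynomial $\Phi_5^2\Phi_6\Phi_1^2$. Then $R_w$ would consist of $2A_4$ and a system of rank $2$ with a Weyl group element of order $6$. Neither $A_2$ nor $2A_1$ has one. Hence $g$ has order $20$.

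Otherwise the order of $g$ is $2^a$ or $3\cdot2^a$, and it remains to exclude $\Phi_{16}\mid p_g$. Assume this divisibility. Put $K_1=\ker\Phi_{16}(g)\subset K$, $R_1=R\cap K_1$ and $T_1=K_1^\perp\subset L$. We use \cite[Theorem~6.1]{GM}: if an isometry of an even unimodular lattice has separable characteristic polynomial $p$, then $|p(1)|$ is a square. In particular $p\ne\Phi_8,\Phi_{16}$.

If $d=4$, then $w|_{K_1}$ has characteristic polynomial $\Phi_8^2$. By Lemma~\ref{blocks}, $R_1$ is a component of $R_w$ of type $D_8$. If $d=8$, then $p_g=\Phi_{16}\Phi_8$, so $R_1=R_w$ has rank $8$ and $w^2=-1$ on $K_1$. This rules out components of type $A$. Since $g|_{K_1}$ rules out $E_8$, the system $R_1$ is $D_8$ or $2D_4$.

For both lattices, each nonzero discriminant class has a representative of square $-1$ or $-2$. Hence $R_1$ generates $K_1$, and all vectors of $K_1^*$ have integral square. The same is then true of $T_1^*$.

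If $R_1=2D_4$, then $T_1$ has rank $4$ and discriminant group $(\Z/2)^4$. So $T_1(1/2)$ is even and unimodular. But $g$ acts on it with characteristic polynomial $\Phi_8$, a contradiction.

If $R_1=D_8$, then $g|_{K_1}$ is a negative $8$-cycle, which exchanges $s$ and $s+z$. By Lemma~\ref{mod2}(b), the $g$-equivariant map $K_1/2K_1\to V$ is injective. The orthogonal complement of its image is the totally singular plane $\langle s,z\rangle$, so $R_1^\perp$ is empty. Thus $w=1$ on $T_1$, and $j=g^{d/4}$ satisfies $j^2=-1$ there. Injectivity also shows that $K_1$ contains no characteristic vector of $L$. If $T_1$ were even, a characteristic vector would pair evenly with $T_1$ and so lie in $K_1+2L$. Hence there is an $x\in T_1$ of odd square.

The orthogonal vectors $x,jx$ span a unimodular summand of $T_1\otimes\Z_2$. Its complement is free of rank one over $\Z_2[j]$, so it has an orthogonal basis $y,jy$. As $|\det T_1|=4$, the square $y^2$ is twice a unit. Then $y/2$ is a dual vector of nonintegral square, again a contradiction.
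\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

We now construct elements of $G_S$. Geometrically, the main source is translation in an elliptic fibration, but we only need the lattice version.

Let $\Lambda=U\oplus E_8$, where $U$ has an isotropic basis $\ell,\ell'$ in the closure of $\mathcal P$. By (F1), $\bar\ell$ may be any nonzero singular vector. For $v\in E_8$ consider the Eichler transformation
\[\tau_v(x)=x+(x\cdot\ell)v-(x\cdot v)\ell-\tfrac12v^2(x\cdot\ell)\ell.\]
Note that $\tau_{2v}\in O^+(\Lambda)(2)$. The convex set
\[\mathcal B=\{x=\ell'+y+t\ell:\ y\in E_8\otimes\R,\ t\in\R,\ x^2>2\}\]
is stable under $W(E_8)$ and under $\tau_v$, which acts by $y\mapsto y+v$. If a root $r$ is orthogonal to $x\in\mathcal B$, then the Cauchy--Schwarz inequality for $r$ and $\ell-x/x^2$ in $x^\perp$ gives $(r\cdot\ell)^2\le2/x^2<1$. So $r\cdot\ell=0$. The $R$-chambers meeting $\mathcal B$ therefore correspond to the cells cut out of $E_8\otimes\R$ by the hyperplanes
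\begin{equation}\label{cells}
y\cdot r=k\qquad(r\in E_8\text{ a root},\ k\in\Z,\ \bar r+k\bar\ell\in\bar R).
\end{equation}
Put $R_\ell=\{\alpha\in R:\bar\alpha\perp\bar\ell\}$.

\begin{lemma}\label{cusp}
Suppose that $R_\ell=\sum A_{m_i-1}$, and that $\bar\ell$ and the classes of the simple roots of $R_\ell$ are linearly independent. Then a $W$-conjugate $H'$ of $H$ has the following properties.

\noindent
{\rm (a)} If the root lattice of $R_\ell$ has no proper even overlattice of odd index, then $H'$ contains an $m_i$-cycle of $W(A_{m_i-1})$ for each $i$.

\noindent
{\rm (b)} For each component $A_2$ of $R_\ell$, some element of $H'\cap W(R_\ell)$ acts on it as a $3$-cycle.
\end{lemma}
\begin{proof}
The classes of the simple roots $\alpha_k$ in $\bar\ell^\perp/\bar\ell=E_8/2E_8$ lift to roots $r_k\in E_8$ with the same products, as in Lemma~\ref{mod2}(c). The $r_k$ are independent modulo $2$. After moving the splitting of $\Lambda$ by a suitable $\tau_v$, we may therefore assume $\bar r_k=\bar\alpha_k$. We identify $R_\ell$ with its lift. The hyperplanes \eqref{cells} are now $y\cdot r\in2\Z$ for $r\in R_\ell$.

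Fix a cell which is the product of a linear space and of the alcoves
\[y_1>\dots>y_m>y_1-2\quad\text{in }\R^m/\R(1,\dots,1),\qquad m=m_i.\]
Let $C$ be its chamber, and put $H'=G(C)\cap W$. For $v\in E_8$, the map $\tau_{2v}$ followed by a suitable product of reflections in the hyperplanes \eqref{cells} preserves this cell. The linear part of that product is an element of $H'\cap W(R_\ell)$. On a component to which $v$ projects trivially, it is the identity. On a component to which $v$ projects as the weight $(0,\dots,0,1)$, it is an $m$-cycle, because the map
\begin{equation}\label{rot}
(y_1,\dots,y_m)\longmapsto(y_m+2,y_1,\dots,y_{m-1})
\end{equation}
preserves the alcove.

The lattice $E_8$ projects onto the dual of each primitive sublattice. Since $A_2$ is primitive, (b) follows. The root lattice of $R_\ell$ has odd index in its primitive closure, so it is primitive in case (a).
\end{proof}

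The hypothesis of (a) holds when the odd part of $\prod m_i$ is squarefree. It also holds for $2A_2+2A_1$, since the discriminant form of $2A_2$ is anisotropic.

In the examples, $J_k$ denotes a subset with $k$ elements, and $\langle u,u'\rangle$ is a hyperbolic plane in $V$ with singular basis. The decompositions of $V$ follow from (F4), and the independence required in Lemma~\ref{cusp} can be read off from them. Surfaces as in the first two examples exist: by (F3) the root lattice embeds primitively in $L$, and it equals $K$ for a very general $\omega$ orthogonal to it.

\begin{example}\label{exA8}
Let $R=A_8+A_1$. We show that $H=W=\Sym_9\times\Sym_2$.

We have $V=A_8/2A_8\perp\langle u,u'\rangle$, and $A_1$ has class $u+u'$. For $\bar\ell=J_8+u$ and $\bar\ell=J_4+u$, the system $R_\ell$ is $A_7$ and $A_3+A_4$, respectively. So $H\cap\Sym_9$ contains an $8$-cycle and an element of cycle type $(4,5)$. It is therefore doubly transitive and contains a $5$-cycle. By Jordan's theorem it contains the alternating group. Since an $8$-cycle is odd, it equals $\Sym_9$. Lemma~\ref{sign}(b) gives $H=W$.

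In particular, the orders $8,12,18,20,30$ occur with $d=1$.
\end{example}

\begin{example}\label{exA6}
Let $R=A_6+A_2+A_1$. Then $V=A_6/2A_6\perp P\perp P'$ with anisotropic planes $P=A_2/2A_2$ and $P'$. Take nonzero $a\in P$ and $b\in P'$, with $b$ different from the class of $A_1$. For $\bar\ell=a+b$ we get $R_\ell=A_6+A_1$, where the last component has class $a$. For $\bar\ell=J_2+b$ we get $R_\ell=(A_1+A_4)+A_2$.

Thus, for $p=7$ and $p=3$, the group $H\cap\Sym_p$ contains a $p$-cycle and a transposition, and so equals $\Sym_p$. By Lemma~\ref{sign}(b), $H=\Sym_7\times\Sym_3\times\Sym_2$. The order $42$ occurs with $d=1$.
\end{example}

\begin{example}\label{ex20}
Write $L=I_{1,5}\oplus I_{1,5}$ and $j(x,y)=(-y,x)$. Take the standard $A_4\subset I_{0,5}$, and a very general $\xi\in I_{1,5}\otimes\C$ orthogonal to it with $\xi\cdot\bar\xi>0$. For $\omega=(\xi,-i\xi)$ we have $K=2A_4$ and $\chi(j)=i$.

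Here $V=A_4/2A_4\perp A_4/2A_4\perp\langle u,u'\rangle$. We mark subsets belonging to the second copy by a prime. For $\bar\ell=J_4'+u$ we get $R_\ell=A_4+A_3$. For $\bar\ell=J_2+J_4'+u+u'$ we get $R_\ell=(A_1+A_2)+A_3$. So $H$ contains a $5$-cycle and a transposition in the first factor $\Sym_5$, and hence that whole factor.

By Lemma~\ref{torelli}, $G_S$ contains an element $g=j\circ(w_1,w_2)$ with $w_1,w_2\in\Sym_5$, and we may now choose $w_1$ freely. We have $-g^2=(w_2w_1,w_1w_2)$. If $w_2w_1$ is a $5$-cycle, then $g$ has characteristic polynomial $\Phi_{20}\Phi_4^2$. The order $20$ occurs with $d=4$.
\end{example}

\begin{example}\label{ex24}
Let $\zeta=e^{2\pi i/8}$, and give $\Z[\zeta]^3$ the hermitian form $\mathrm{diag}(1+\sqrt2,-1,-1)$. One quarter of its trace is an odd unimodular form of signature $(2,10)$, so we may take this lattice for $L$. The vectors
\[(0,1,-1),\qquad(1,\zeta,1+\zeta)\]
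have hermitian square $-2$ and product $1$, and they span a direct summand of the module. As a $\Z$-lattice this summand is $4A_2$, and $\zeta$ permutes the four copies cyclically. Its complement has signature $(2,2)$. Let $\omega$ be an eigenvector with eigenvalue $\zeta$ in the complexified complement. Then $\omega^2=0$, $\omega\cdot\bar\omega>0$ and $K=4A_2$.

We have $V=P_1\perp\dots\perp P_4\perp\langle u,u'\rangle$ with $P_i=A_2/2A_2$. For nonzero $a_i\in P_i$, the vector $\bar\ell=a_2+a_3+a_4+u+u'$ gives $R_\ell=A_2+3A_1$. Permuting the indices, we find that $H$ contains a $3$-cycle and a transposition in each factor. Hence $H=W$ and $G_S=\Gamma$.

Let $c$ be a $3$-cycle in one factor, and put $g=\zeta c$. Then $-g^4$ is a $3$-cycle in all four factors, so $g$ has characteristic polynomial $\Phi_{24}\Phi_8$. The order $24$ occurs with $d=8$.
\end{example}

The last example is needed only for the pair $(4,24)$ and its consequence $(4,8)$ in Theorem~\ref{th2}.

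\begin{example}\label{ex424}
Consider the hermitian lattice $((A_3\oplus A_2)\otimes\Z[i])\oplus\Z[i]\theta$, where $\theta$ has square $12$. The sum $\varpi$ of the first fundamental weights of $A_3$ and $A_2$ has square $-17/12$. Adjoin the $\Z[i]$-multiples of $\varpi+\frac{2+i}{12}\theta$, a vector of square $-1$. This gives an integral overlattice of index $144$. The real part of its form is odd and unimodular of signature $(2,10)$, and we take it for $L$. Since $2+i$ is a unit modulo $12$, the sublattice $2A_3\oplus2A_2$ is primitive. So there is a surface with $K=2A_3\oplus2A_2$. Multiplication by $i$ is an element $j\in\Gamma$ with $\chi(j)=\pm i$. It exchanges the two copies of $A_3$ and the two copies of $A_2$.

Write $V=V_6\perp P\perp P'$, where $P,P'$ come from $2A_2$, and fix nonzero $a\in P$, $a'\in P'$. The space $V_6$ is of plus type. It is isometric to the image of $A_7=\{e_k-e_l\}$ in $E_8/2E_8$, that is, to the even subsets of $\{1,\dots,8\}$ modulo complements. Its nonsingular vectors are the $28$ pairs, and $O(V_6)=\Sym_8$. As in Lemma~\ref{mod2}(c), we may assume that the classes of $2A_3$ are the pairs in $X=\{1,3,5,7\}$ and in $X'=\{2,4,6,8\}$.

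For $\bar\ell=\{1,2,3,5\}+a+a'$ we get $R_\ell=2A_2+2A_1$. So $H$ contains a transposition in the factor $\Sym_3$ belonging to $P$. For $\bar\ell=\{1,2\}+a'$ we get $R_\ell=3A_2+A_1$. By Lemma~\ref{cusp}(b), $H\cap\Sym_3$ is normalized by a $3$-cycle. Hence $H\supset\Sym_3$.

Now use (F1) to choose $\Lambda=U\oplus E_8$ so that $\bar\ell=a+a'$ and $V_6$ is the image of $A_7$, with the above labelling. Put $v=2e_1\in E_8$. Then $\bar v$ is singular, orthogonal to $V_6$ and to $\bar\ell$, and different from $0$ and $\bar\ell$. So $\bar v=b+b'$ with $b\in P\setminus\{0,a\}$ and $b'\in P'\setminus\{0,a'\}$. Thus $\bar\tau_v$ fixes $V_6$ pointwise and sends $a$ to $a'$; it therefore exchanges $P$ and $P'$.

Let $h$ be the cyclic shift of the eight coordinates followed by $\tau_v$. Like $\bar j$, the map $\bar h$ exchanges $X$ with $X'$ and $P$ with $P'$. The subgroup of $O(V)$ preserving all four is the image of $W$, so $\bar h$ lies in the image of $jW$. On $E_8\otimes\R$, the map $h$ acts by \eqref{rot} with $m=8$. It preserves the convex set $y_1>\dots>y_8>y_1-2$, which meets no hyperplane \eqref{cells} coming from $2A_3$. After composition with reflections in $2A_2$-mirrors, it therefore preserves an $R$-chamber.

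By Lemma~\ref{torelli}, some $g\in G_S\cap jW$ acts on $V_6$ with order $8$. As in Example~\ref{ex20}, we multiply $g$ by an element of $\Sym_3\subset H$ so that $-g^2$ acts on $A_2$ as a $3$-cycle. Then $24$ divides the order of $g$, and equality holds by Proposition~\ref{nonsympl}. The order $24$ occurs with $d=4$.
\end{example}

\begin{proof}[Proof of Theorems~\ref{th1} and \ref{th2}]
By Lemma~\ref{gamma}, $d$ divides $8$. For $d=1$, Proposition~\ref{sympl} leaves only the listed orders, and Examples~\ref{exA8} and \ref{exA6} realize all of them. The elements with $d=2$ are the $-w$ with $w\in H$, and the order of $-w$ is $\mathrm{lcm}(2,\mathrm{ord}(w))$.

For $d=4,8$, the order is a multiple of $d$, and it divides $20$ or $24$ by Proposition~\ref{nonsympl}. Examples~\ref{ex20}, \ref{ex24} and \ref{ex424} give the pairs $(4,20)$, $(8,24)$ and $(4,24)$. Their powers give $(4,4)$, $(4,12)$, $(8,8)$ and $(4,8)$. This proves Theorem~\ref{th2}. The list in Theorem~\ref{th1} is the union of the four rows.
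\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $d\le2$, Lemma~\ref{blocks} shows that each eigenvalue is, up to sign, a root of unity of order at most $9$. For $d\ge4$, its order divides $20$ or $24$. Conversely, the cycles in Example~\ref{exA8} and their negatives give $m\le10$ and $m=14,18$. Example~\ref{ex20} gives $m=20$. The element of Example~\ref{ex24} and its square give $m=24$ and $m=12$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

Let $R_i$ now be the components of $R$, and let $r_i$ be their ranks, so that $\sum r_i\le10$. Put $b_i=|H(R_i)|$ and $n=|\chi(\Gamma)|\in\{2,4,8\}$. By Lemmas~\ref{gamma} and \ref{torelli},
\[|G_S|=n|H|\le n\prod b_i.\]
Lemma~\ref{kondo} gives $b_i\le120$ for $A_9$ and for type $E$. Lemma~\ref{dihedral} gives $b_i\le2^{r_i}r_i$ for type $D$. In particular, $b_i\le(r_i+1)!$ in all cases.

\begin{proof}[Proof of Theorem~\ref{th3}]
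Suppose first that $n\ge4$. Choose $j\in\Gamma$ with $\chi(j)=i$, so that $-j^2\in W$. If $j$ preserved a component $A_r$ with $r\ge2$, then $j^2$ would act on it through $W(A_r)$, which has index two in $O(A_r)$. This is impossible, because $-1\notin W(A_r)$. So such components come in isomorphic pairs.

If there is no component $A_r$ with $r\ge5$, then $b_i\le120^{r_i/4}$ for all $i$. Hence $|G_S|\le8\cdot120^{5/2}<4\cdot9!$. Otherwise $R=2A_5$. Then $K^\perp$ has rank $2$, so $n=4$, and Lemma~\ref{sign} gives $|G_S|\le4\cdot720^2/2<4\cdot9!$.

Now let $n=2$. If all $r_i\le6$, then convexity of $r\mapsto\log(r+1)!$ gives $|H|\le7!\,5!<2\cdot9!$. Assume that $r_1\ge7$, so that the other components have total rank at most $3$. If $R_1$ is neither $A_7$ nor $A_8$, then $|H|\le2^9\cdot9\cdot24<2\cdot9!$. If $R_1=A_7$, then $R_1^\perp$ embeds in $2A_2$ by Lemma~\ref{mod2}(c), so $|H|\le8!\cdot12<2\cdot9!$. If $R_1=A_8$, then the same lemma shows that $R$ is $A_8$ or $A_8+A_1$. In the first case $|H|\le9!$.

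Thus $|G_S|<4\cdot9!$ unless $R=A_8+A_1$. For this root system we have $n=2$ by the first paragraph, and $H=W$ by Example~\ref{exA8}. Hence $G_S=\{\pm1\}\times\Sym_9\times\Sym_2$.
\end{proof}

\end{document}
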